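\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\bar{\mathbf{t}}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Mass formulas and Igusa zeta functions]{Mass formulas for local Galois representations and Igusa zeta functions: a universality theorem}
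\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each projective scheme over $\FF_q[[t]]$ we attach a representation of an elementary abelian $p$-group whose total masses are an explicit transform of the Igusa zeta function of the scheme. Conversely, we express the total masses of any representation of any finite group through Igusa zeta functions. Hence the two rationality problems are equivalent. For our representations, the duality of Wood and Yasuda turns out to be the functional equation of Denef and Meuser. We also prove universality for counts of extensions by their Artin conductors.
\end{abstract}

\maketitle

\section{Introduction}

Two open problems from different subjects gave rise to this paper. Both concern the local field $K=\FF_q((t))$ of characteristic $p$, with ring of integers $\cO$, and both ask whether a generating function is rational.

The first is about counting Galois representations. Bhargava's mass formula \cite{Bha}, in the form given by Kedlaya \cite{Ked}, counts homomorphisms $G_K\to S_n$ weighted by the Artin conductor, and the answer is a polynomial in $q^{-1}$. Wood and Yasuda \cite{WY1} attached counting functions $\bv_\tau$ and $\bw_\tau$ to any representation $\tau:\Gamma\to\GL_d(\cO)$ of a finite group. For the double of a permutation representation, $\bv_\tau$ is the Artin conductor. They asked for formulas for the resulting total masses, and asked why and when the masses for $\bv_\tau$ and $-\bw_\tau$ are exchanged by $q\leftrightarrow q^{-1}$. The $\bv$-masses of all multiples of $\tau$ are values of the \emph{mass series}
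\[
M_\tau(T)=\frac{1}{\sharp\Gamma}\sum_{\rho:G_K\to\Gamma}T^{\bv_\tau(\rho)}.
\]
By the wild McKay correspondence \cite{Y2}, these values are stringy point counts of linear quotient singularities. They have been studied explicitly for cyclic $p$-groups \cite{Y1,TaY} and for some metacyclic groups \cite{TvY}. In general, both rationality and duality are open; see \cite{WY2} and \cite[Sections 3, 5 and 6]{Y3}. For counts by ramification jumps, rationality is known for abelian $p$-groups \cite{Gun}, and Gundlach and Seguin \cite{GS} asked about groups of nilpotency class two.

The second problem is about counting solutions of congruences. For $f\in\cO[x_1,\dots,x_n]$, Igusa's zeta function is
\[
I_f(T)=\int_{\cO^n}T^{\ord f(x)}\,dx .
\]
Over $p$-adic fields it is rational \cite{Igu}, and in the case of good reduction it satisfies a functional equation under $q\leftrightarrow q^{-1}$ \cite{DM}. Both proofs use resolution of singularities. Over $K$, rationality is open (see \cite{Ngu}, and \cite{PS} for resolution in large characteristic).

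A linear quotient by $(\ZZ/p\ZZ)^h$ looks far more special than an arbitrary variety, so one might hope that the first problem is the easier one. We prove that the two problems are the same. The main step is the following formula.

\begin{thm}[Theorem \ref{thm:univ}]\label{thm:intro1}
Suppose that $q\ne p$, and let $Z\subset\PP^n_\cO$ be any closed subscheme, $n\ge1$. There is a faithful representation $\tau$ of a group $(\ZZ/p\ZZ)^h$, defined over $\FF_q$ if $Z$ is, such that with $X=q^{(p-1)h}T^{n+1}$,
\[
(1-X)M_\tau(T)=1-T^{n+1}+(1-T)(1-q^{1-p})\sum_{e\ge1}\sharp Z(\cO/t^e)\,q^{(p-1)e}T^{ne}X^{\lceil e/(p-1)\rceil}.
\]
\end{thm}

A similar formula holds for $q=p$. In the other direction, Theorem \ref{thm:converse} expresses the mass series of any representation through the Igusa zeta functions of two affine schemes. Together they give our main result.

\begin{thm}[Theorem \ref{thm:equiv}]\label{thm:intro2}
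For every $q$, the following are equivalent:
\begin{enumerate}
\item the mass series of every faithful representation of every finite group over $\cO$ is rational;
\item the same holds for elementary abelian $p$-groups;
\item Igusa's zeta function of every polynomial over $\cO$ is rational.
\end{enumerate}
\end{thm}

The formula also identifies the duality. Wood and Yasuda \cite{WY2} derived a weak form of it from the existence of a suitable resolution, and proposed it as a test for resolution in characteristic $p$. The next theorem shows that this test sees every projective scheme.

\begin{thm}[Theorem \ref{thm:dual}]
Suppose that $q\ne p$, and let $Y\subset\PP^n_\cO$ be any closed subscheme. There is a representation $\tau$ of an elementary abelian $p$-group, defined over $\FF_q$ if $Y$ is, with the following property. For each large $m$, the duality holds for $\tau^{\oplus m}$ if and only if the zeta function of $Y$ satisfies the functional equation of Denef and Meuser at an explicit point $T=q^{-s(m)}$.
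\end{thm}

Lastly we return to Artin conductors. For each projective scheme over $\FF_p$ we find a $p$-group of class two, and a counting function determined by Artin conductors, whose mass series is rational exactly when the zeta function of the scheme is (Theorem \ref{thm:ram}). It follows that over a sufficiently ramified $p$-adic field, the point counts of every projective scheme over $\FF_p$ occur in counts of extensions by discriminant (Corollary \ref{cor:padic}).

All these results are unconditional. We do not decide whether the equivalent statements of Theorem \ref{thm:intro2} are true, nor whether the duality holds for all representations over $\FF_q$.

Several ideas come from earlier work. Yamamoto \cite{Yam} found that for $(\ZZ/p\ZZ)^2$ the function $\bv_\tau$ is not determined by the ramification filtration. Encoding varieties in matrices of linear forms is familiar from \cite{dS,BB}, counting their kernels modulo $t^e$ from \cite{Ros}, and universality of this kind from \cite{Vak}. Lemma \ref{lem:count} is an instance of the local Euler characteristic formula of \cite{MR}. Lemma \ref{lem:mckay} is the argument of \cite{Y2} applied to a space of matrices. Lemma \ref{lem:jump} corresponds to the leading term of Abrashkin's description of ramification \cite{Abr}; our proof is direct and covers $p=2$.

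Section 2 fixes definitions. In Section 3 we compute the mass series of representations of Loewy length two. Section 4 compares mass series with zeta functions in both directions, and Section 5 treats the duality. Section 6, on Artin conductors, needs only Section 2 and Lemma \ref{lem:matrix}.

\subsection{Convention}
We put $k=\FF_q$, $\cO=k[[t]]$ and $K=k((t))$. The valuation with $\ord t=1$ is extended to $K^\sep$, whose valuation ring is $\bar\cO$. The coordinatewise $p$-th power of a vector or a matrix is denoted by $\varphi$. Representations over $\cO$ are assumed faithful.

\section{Total masses and Igusa zeta functions}

\subsection{Total masses}
For a finite group $\Gamma$, let $S_{K,\Gamma}$ be the set of continuous homomorphisms $G_K\to\Gamma$. The \emph{total mass} of a function $c$ on $S_{K,\Gamma}$ is
\[
M(K,\Gamma,c)=\frac{1}{\sharp\Gamma}\sum_{\rho\in S_{K,\Gamma}}q^{-c(\rho)}.
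\]

\begin{defn}[{\cite[Section 3]{WY1}}]
Let $\tau:\Gamma\to\GL_d(\cO)$ be a representation and $\rho\in S_{K,\Gamma}$. The \emph{tuning module}
\[
\Xi_\rho=\{x\in\bar\cO^d\mid \tau(\rho(\sigma))\,\sigma(x)=x\text{ for all }\sigma\in G_K\}
\]
is free of rank $d$ over $\cO$. Let $g_\rho\in\GL_d(K^\sep)$ be a matrix whose columns form a basis of it, and let $\bt_\tau(\rho)$ be the codimension of the subspace of $k^d$ fixed by the image of inertia. We put
\[
\bv_\tau(\rho)=\ord\det g_\rho,\qquad \bw_\tau(\rho)=\bt_\tau(\rho)-\bv_\tau(\rho).
\]
\end{defn}

These functions are additive in $\tau$, so $M(K,\Gamma,\bv_{m\tau})=M_\tau(q^{-m})$ for $m\tau:=\tau^{\oplus m}$. We will see in Theorem \ref{thm:converse} that the coefficients of $M_\tau$ are finite. We call $M_\tau$ \emph{rational} if it is a rational function of $T^{1/\sharp\Gamma}$.

\subsection{Igusa zeta functions}
We give $\cO^n$ the Haar measure of volume one, and $\PP^n(\cO)$ the measure which agrees with it on each standard chart. Let $Z$ be a closed subscheme of $\Aff^n_\cO$ or $\PP^n_\cO$. For an $\cO$-point $x$ of the ambient space, let $\ord_Z(x)$ be the order of the ideal of $Z$ at $x$. Put $\nu_e(Z)=\vol\{\ord_Z\ge e\}$, which equals $q^{-ne}\,\sharp Z(\cO/t^e)$ for $e\ge1$. With $T^\infty=0$, the \emph{zeta function} of $Z$ is
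\begin{equation}\label{eq:I}
I_Z(T)=\int T^{\ord_Z}=\nu_0(Z)+(T-1)\sum_{e\ge1}\nu_e(Z)T^{e-1}.
\end{equation}
We will use freely that a power series is rational if and only if its subseries along all residue classes modulo a fixed integer are rational.

\begin{lem}\label{lem:igusa}
\begin{enumerate}
\item If $I_f$ is rational for every polynomial $f$, then $I_Z$ is rational for every closed subscheme $Z$ of an affine space.
\item If $I_Z$ is rational for every closed subscheme $Z$ of a projective space, then $I_f$ is rational for every polynomial $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f_1,\dots,f_l$ define $Z$, and let $\mathrm{N}$ be the norm form of the extension of $k$ of degree $l$. It has no nontrivial zero in $k^l$. So $f=\mathrm{N}(f_1,\dots,f_l)$ has order $l\cdot\ord_Z$ at every point, and $I_f(T)=I_Z(T^l)$.

(2) Let $f$ have degree at most $D$, and put $F=(tx_0)^Df(x_1/tx_0,\dots,x_n/tx_0)$. Let $Z,Z'\subset\PP^n_\cO$ be defined by $F$ and by $F\cdot(tx_0,x_1,\dots,x_n)$ respectively. Then $\ord_{Z'}=\ord_Z+1$ on the disc $\{(1:ty)\mid y\in\cO^n\}$, and $\ord_{Z'}=\ord_Z$ elsewhere. Hence $I_{Z'}-I_Z=(T-1)q^{-n}T^DI_f$.
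\end{proof}

\subsection{Lattices}
A \emph{lattice} is a submodule $\Lambda\subset\cO^b$ of finite colength $\ell(\Lambda)$. The Hermite normal form gives
\[
\zeta_b(T):=\sum_{\Lambda\subset\cO^b}T^{\ell(\Lambda)}=\prod_{i=0}^{b-1}(1-q^iT)^{-1}.
\]
The same sum over the lattices contained in a given lattice $\Lambda_0$ equals $T^{\ell(\Lambda_0)}\zeta_b(T)$. A lattice $L$ is \emph{$\varphi$-stable} if $\varphi(L)\subset L$. We denote by $L^\varphi$ the smallest $\varphi$-stable lattice containing $L$.

\section{Representations of Loewy length two}

In this section $\Gamma=\FF_p^h$. Let $A:\cO^b\to\Mat_{h\times a}(\cO)$ be an $\cO$-linear map. For a submodule $\Lambda\subset\cO^b$, let $A(\Lambda)\subset\cO^h$ be the span of the columns of all $A(v)$, $v\in\Lambda$. We suppose that $A(\cO^b)$ is a lattice. Then
\[
\tau_A(\gamma)(u,v)=(u+A(v)^{\mathsf T}\gamma,\ v)\qquad(u\in\cO^a,\ v\in\cO^b)
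\]
defines a faithful representation $\tau_A$ of $\Gamma$.

By Artin--Schreier theory, every $\rho\in S_{K,\Gamma}$ has the form $\sigma\mapsto\sigma(\alpha)-\alpha$ for a vector $\alpha\in(K^\sep)^h$ with $\varphi(\alpha)-\alpha\in K^h$, unique modulo $K^h$. We put
\[
L_\rho=\{x\in\cO^h\mid x\cdot\alpha\in K+\bar\cO\}.
\]
This is a lattice. It is $\varphi$-stable, because $\varphi(x)\cdot\alpha=(x\cdot\alpha)^p-\varphi(x)\cdot(\varphi(\alpha)-\alpha)$.

\begin{lem}\label{lem:count}
For a $\varphi$-stable lattice $L\subset\cO^h$, the number of $\rho\in S_{K,\Gamma}$ with $L\subset L_\rho$ is $p^hq^{(p-1)\ell(L)}$.
\end{lem}

\begin{proof}
Let the rows of $B$ form a basis of $L$. Then $\varphi(B)=CB$ for an integral matrix $C$ with $\ord\det C=(p-1)\ell(L)$. Consider the additive map $P(\beta)=\varphi(\beta)-C\beta$ on $(K^\sep)^h$. We have $P(B\alpha)=CB(\varphi(\alpha)-\alpha)$. So $P$ is surjective, its kernel is $B\FF_p^h\subset\cO^h$, and $\beta=B\alpha$ identifies $S_{K,\Gamma}$ with $P^{-1}(K^h)/K^h$.

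The condition $L\subset L_\rho$ says that the class of $\beta$ has a representative in $\bar\cO^h$. Looking at a coordinate of least order shows that $\beta$ is integral if and only if $P(\beta)$ is. Thus the set to be counted is
\[
P^{-1}(\cO^h)/\cO^h\cong\cO^h/P(\cO^h).
\]
For large $N$, we have $t^{pN}\cO^h\subset t^{N+1}C\cO^h$, so $P$ maps $t^N\cO^h$ bijectively onto $t^NC\cO^h$. This subgroup has index $q^{hN+\ord\det C}$ in $\cO^h$ and index $q^{hN}/p^h$ in $P(\cO^h)$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:lattice}
We have
\[
\zeta_b(T)M_{\tau_A}(T)=\sum_{\Lambda\subset\cO^b}q^{(p-1)\ell(A(\Lambda)^\varphi)}\,T^{\ell(\Lambda)}.
\]
\end{prop}

\begin{proof}
By definition,
\[
\Xi_\rho=\{(u,v)\in\bar\cO^a\oplus\cO^b\mid u+A(v)^{\mathsf T}\alpha\in K^a\}.
\]
The projection to $v$ has kernel $\cO^a$ and image $\Lambda_\rho=\{v\mid A(\cO v)\subset L_\rho\}$. So $g_\rho$ can be taken block triangular, and $\bv_{\tau_A}(\rho)=\ell(\Lambda_\rho)$. Therefore $p^h\zeta_b(T)M_{\tau_A}(T)$ is the sum of $T^{\ell(\Lambda)}$ over all pairs $(\rho,\Lambda)$ with $\Lambda\subset\Lambda_\rho$. As $L_\rho$ is $\varphi$-stable, this inclusion is equivalent to $A(\Lambda)^\varphi\subset L_\rho$. We conclude by Lemma \ref{lem:count}.
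\end{proof}

\section{A comparison of mass series and zeta functions}

\subsection{From schemes to representations}
Let $Z\subset\PP^n_\cO$, $n\ge1$, be defined by forms $F_l$ of a common degree $D\ge1$, and fix $\theta\in\cO$. Let $S$ be the module of forms of degree $D$ in $x_0,\dots,x_n$. We identify $S\oplus S$ with $\cO^h$ by the monomial basis, and put $b=n+1$. For $v=(v_0,\dots,v_n)\in\cO^b$, let $A(v)$ be the matrix with the following columns:
\begin{enumerate}
\item[(i)] $((v_ix_j-v_jx_i)g,\,0)$, for $i<j$ and monomials $g$ of degree $D-1$;
\item[(ii)] $(v_i\theta g,\,-v_ig)$, for all $i$ and monomials $g$ of degree $D$;
\item[(iii)] $(v_iF_l,\,0)$, for all $i$ and $l$.
\end{enumerate}
If $v$ is primitive, we have a surjective linear form
\[
\xi_v:S\oplus S\to\cO,\qquad (g,g')\mapsto g(v)+\theta g'(v).
\]

A lattice $\Lambda\subset\cO^b$ has a basis $t^{\lambda_1}e_1,\dots,t^{\lambda_b}e_b$, where the $e_i$ form a basis of $\cO^b$ and $\lambda_1\le\dots\le\lambda_b$. We put
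\[
\lambda=\lambda(\Lambda)=\lambda_1,\qquad\mu=\mu(\Lambda)=\min\{\ord_Z(e_1),\ \lambda_2-\lambda_1\}.
\]
For $e\ge1$, the inequality $\mu\ge e$ means that the image of $t^{-\lambda}\Lambda$ in $(\cO/t^e)^b$ is a line (a direct summand of rank one) which belongs to $Z(\cO/t^e)$. In particular, $\mu$ does not depend on the basis.

\begin{lem}\label{lem:matrix}
We have $A(\Lambda)=t^\lambda\{x\in\cO^h\mid\ord\xi_{e_1}(x)\ge\mu\}$. In particular, $\ell(A(\Lambda))=h\lambda+\mu$ and $A(\cO^b)=\cO^h$.
\end{lem}

\begin{proof}
Let $v$ be primitive. The linear forms $v_ix_j-v_jx_i$ generate the homogeneous ideal of the point $v$. Hence the columns (i) and (ii) of $A(v)$ span $\ker\xi_v$. The columns (iii) are mapped by $\xi_v$ to generators of the ideal $(t^{\ord_Z(v)})$. Thus $t^{-\lambda}A(\Lambda)$ contains $\ker\xi_{e_1}$, and is determined by its image under $\xi_{e_1}$. The vector $e_1$ contributes $(t^{\ord_Z(e_1)})$ to this image. For $i\ge2$, the vector $e_i$ contributes $(t^{\lambda_i-\lambda_1})$, since $e_1$ and $e_i$ are independent modulo $t$ and so $\xi_{e_1}$ takes a unit value on some column (i) of $A(e_i)$.
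\end{proof}

Until the end of Section 5, we choose $\theta$ and an integer $\kappa$ as follows:
\[
\theta\in k\setminus\FF_p\text{ and }\kappa=0\quad\text{if }q\ne p,\qquad\qquad
\theta=t\text{ and }\kappa=1\quad\text{if }q=p.
\]

\begin{lem}\label{lem:closure}
We have $\ell(A(\Lambda)^\varphi)=h\lambda+\min\{\mu,\,(p-1)\lambda+\kappa\}$.
\end{lem}

\begin{proof}
Write $\xi=\xi_{e_1}$ as a row vector $(\epsilon,\theta\epsilon)$, where $\epsilon$ has a unit entry $\epsilon_i$. The ideal $\xi(\ker\varphi(\xi))$ is generated by the $2\times2$ minors of the matrix with rows $\xi$ and $\varphi(\xi)$. One minor is $\epsilon_i^{p+1}(\theta^p-\theta)$, of order $\kappa$. If $q=p$, then $\xi\equiv\varphi(\xi)$ modulo $t$, so all minors are divisible by $t$. In either case $\xi(\ker\varphi(\xi))=(t^\kappa)$.

For $j\ge0$, put $L_j=t^\lambda(\ker\xi+t^j\cO^h)$. The span of $\varphi(L_j)$ is $t^{p\lambda}(\ker\varphi(\xi)+t^{pj}\cO^h)$. Its sum with $L_j$ is therefore $L_{j'}$, where $j'=\min\{j,(p-1)\lambda+\kappa\}$. Repeating the operation does not change $j'$, so $L_j^\varphi=L_{j'}$. Since $A(\Lambda)=L_\mu$, we are done.
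\end{proof}

We denote the representation $\tau_A$ of $\FF_p^h$ by $\tau_Z$. If $q\ne p$ and the $F_l$ have coefficients in $k$, then $\tau_Z$ is defined over $k$.

\begin{thm}\label{thm:univ}
Put $Q=q^{p-1}$ and $X=Q^hT^{n+1}$. Then
\[
(1-X)M_{\tau_Z}(T)=1-T^{n+1}+(1-T)(1-Q^{-1})\sum_{e\ge1}\sharp Z(\cO/t^e)\,Q^eT^{ne}X^{\lceil(e-\kappa)/(p-1)\rceil}.
\]
Moreover $M_{\tau_Z}$ is rational if and only if $I_Z$ is.
\end{thm}

\begin{proof}
Write each lattice as $t^\lambda\Lambda'$ with $\Lambda'\not\subset t\cO^b$. By Proposition \ref{prop:lattice} and Lemma \ref{lem:closure},
\begin{equation}\label{eq:sum}
\zeta_b(T)M_{\tau_Z}(T)=\sum_{\lambda\ge0}X^\lambda\sum_{\Lambda'}T^{\ell(\Lambda')}
\Bigl(1+\sum_{1\le e\le\min\{\mu(\Lambda'),\,(p-1)\lambda+\kappa\}}(Q^e-Q^{e-1})\Bigr).
\end{equation}
The sum of $T^{\ell(\Lambda')}$ over all $\Lambda'$ is $(1-T^b)\zeta_b(T)$.

Now fix $e\ge1$ and a line in $(\cO/t^e)^b$, spanned by a primitive vector $v$. A lattice maps onto this line exactly when it is contained in $\cO v+t^e\cO^b$ but not in $t\cO v+t^e\cO^b$. These two lattices have colengths $ne$ and $ne+1$. Hence
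\[
\sum_{\mu(\Lambda')\ge e}T^{\ell(\Lambda')}=\sharp Z(\cO/t^e)\,T^{ne}(1-T)\zeta_b(T).
\]
We substitute this into (\ref{eq:sum}) and sum over $\lambda\ge\lceil(e-\kappa)/(p-1)\rceil$ to obtain the formula.

The exponent of $T$ in the $e$-th term is strictly increasing in $e$. It grows by $np+1$ when $e$ grows by $p-1$. So the $p-1$ residue classes of $e$ give distinct residue classes of exponents modulo $np+1$. On each class, the coefficient is $\sharp Z(\cO/t^e)$ times a nonzero geometric sequence. This proves the last assertion.
\end{proof}

\subsection{From representations to schemes}
Let $\Gamma$ be any finite group, of order $N$, and let $\tau:\Gamma\to\GL_d(\cO)$ be a representation. Then $\Gamma$ acts freely on $\GL_{d,K}$ by left multiplication. Let $\pi:\GL_{d,K}\to V$ be the quotient, a smooth affine $K$-variety. The bi-invariant form $dg/\det(g)^d$ descends to a form $\omega$ on $V$, and $\det^N$ descends to a function $\delta$. Let $V^\circ\subset V(K)$ be the set of points whose preimages are matrices with entries in $\bar\cO$.

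\begin{lem}\label{lem:mckay}
With $c_0$ the volume of $\GL_d(\cO)$, we have
\[
\int_{V^\circ}T^{(\ord\delta)/N}\,|\omega|=c_0\,\zeta_d(T)M_\tau(T).
\]
\end{lem}

\begin{proof}
A point of $V(K)$ has $N$ preimages $g\in\GL_d(K^\sep)$. Each satisfies $\tau(\rho(\sigma))\sigma(g)=g$ for a unique $\rho\in S_{K,\Gamma}$. The matrices belonging to a given $\rho$ are the $g_\rho y$ with $y\in\GL_d(K)$, and $g_\rho y$ is integral if and only if $y$ is. The map $y\mapsto\pi(g_\rho y)$ is an \'etale $K$-morphism which pulls $\omega$ back to $dy/\det(y)^d$. So the left side is
\[
\frac1N\sum_\rho T^{\bv_\tau(\rho)}\int_{\Mat_d(\cO)\cap\GL_d(K)}T^{\ord\det y}\,\frac{dy}{|\det y|^d}.
\]
The cosets $y\GL_d(\cO)$ in the last integral correspond to lattices, so it equals $c_0\zeta_d(T)$.
\end{proof}

\begin{lem}\label{lem:ci}
There are polynomials $F_1,\dots,F_c\in\cO[x_0,\dots,x_m]$ whose zero scheme in $\{x_0\ne0\}\subset\Aff^{m+1}_K$ has codimension $c$ and is isomorphic to $V$, in such a way that $x_0=\delta$ and $V^\circ=V(K)\cap\cO^{m+1}$.
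\end{lem}

\begin{proof}
Take $\delta$ together with finitely many generators of the $\cO$-algebra $\cO[\Mat_d]^\Gamma$. They embed $V$ as a closed subvariety of $\{x_0\ne0\}$. Since $\cO[\Mat_d]$ is integral over its invariants, $V^\circ$ is the set of points with integral coordinates.

Left-invariant forms trivialize $\Omega_V$. So, after we add $d^2$ coordinates which vanish on $V$, the conormal module $J/J^2$ of the embedding becomes free. Lift a basis of it to elements $F_i\in J$. By Nakayama's lemma, there is $u\in1+J$ with $uJ\subset(F_i)_i$. We add one more coordinate $y$ and the equation $uy-1$. The resulting equations define $V$, on which $y=1$. It remains to multiply them by powers of $tx_0$.
\end{proof}

Let $\omega_F=dx_0\cdots dx_m/dF_1\cdots dF_c$ be the Gelfand--Leray form on $V$. For $e\ge0$, let $\ell_e$ be the $|\omega_F|$-volume of the compact set $\{x\in V^\circ\mid\ord x_0=e\}$.

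\begin{lem}\label{lem:tube}
There is a positive integer $C$ such that for every $e\ge0$,
\[
\vol\{x\in\cO^{m+1}\mid\ord x_0=e,\ \ord F_i(x)\ge C(e+1)\text{ for all }i\}=q^{-cC(e+1)}\ell_e .
\]
\end{lem}

\begin{proof}
As $V$ is smooth of codimension $c$, some power $(tx_0)^B$, $B\ge1$, lies in the ideal generated by the $F_i$ and the $c\times c$ minors of their Jacobian matrix. Put $C=3B$ and $j=B(e+1)$. Let $x$ lie in the set on the left. Then some minor has order at most $j$ at $x$. After invertible $\cO$-linear changes of the variables and of the equations, we have
\[
F_i(x+t^{j+1}y)=F_i(x)+t^{j+1+a_i}\bigl(y_i+tG_i(y)\bigr),\qquad 0\le a_i\le j,\quad G_i\in\cO[y].
\]
Replacing each $y_i$, $1\le i\le c$, by $y_i+tG_i(y)$ is a measure-preserving change of coordinates on $\cO^{m+1}$. So the push-forward under $(F_i)_i$ of the measure on the ball $x+t^{j+1}\cO^{m+1}$ has constant density on $t^{3j}\cO^c$. Its density at the origin is the $|\omega_F|$-volume of the intersection of the ball with $V$. Since $j\ge e$, the original coordinate $x_0$ has order $e$ on the whole ball. Summing over these balls gives the lemma.
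\end{proof}

\begin{thm}\label{thm:converse}
There are closed subschemes $W_1,W_2$ of an affine space over $\cO$, a positive integer $C$ and positive real numbers $c_1,c_2$ such that
\[
\zeta_d(T)M_\tau(T)=c_1\sum_{e\ge0}\bigl(\nu_{C(e+1)}(W_1)-\nu_{C(e+1)}(W_2)\bigr)\,c_2^e\,T^{e/N}.
\]
\end{thm}

\begin{proof}
Let $W_1$ be defined by the $F_i$ and $(tx_0)^C$, and $W_2$ by the $F_i$ and $x_0^C$. The volume in Lemma \ref{lem:tube} is $\nu_{C(e+1)}(W_1)-\nu_{C(e+1)}(W_2)$. The ratio $\omega/\omega_F$ is a unit on $V$, so its pull-back to $\GL_d$ is a constant times a power of $\det$. Thus the $|\omega|$-volume of $\{x\in V^\circ\mid\ord\delta=e\}$ is $\ell_e$ times a positive geometric sequence. We conclude by Lemma \ref{lem:mckay}.
\end{proof}

\begin{thm}\label{thm:equiv}
The three statements of Theorem \ref{thm:intro2} are equivalent.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Theorem \ref{thm:univ} and Lemma \ref{lem:igusa}(2) show that (2) implies (3). Lemma \ref{lem:igusa}(1) and Theorem \ref{thm:converse} show that (3) implies (1).
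\end{proof}

\section{The duality}

Let $K_r$ be the unramified extension of $K$ of degree $r$, with ring of integers $\cO_r$ and residue field $k_r$. We regard total masses over $K_r$ as functions of $r$, and write $\bq$ for the function $q^r$. Following \cite[Section 2]{WY2}, a function of $r$ is \emph{admissible} if it has the form
\[
\frac{\sum_in_i\alpha_i^r}{q^{cr}-1}\qquad(n_i\in\ZZ,\ \alpha_i\in\mathbb{C}^\times,\ c\in\QQ^\times).
\]
Its \emph{dual} is obtained by replacing $r$ with $-r$. Admissible functions form a ring, and taking the dual is an involution $\DD$ of this ring. For a nonzero integer $c$, both $\bq^c$ and $\bq^c-1$ are units.

For a representation of rank $d$, write $M^\bv$ and $M^\bw$ for the total masses of $\bv$ and $-\bw$ over $K_r$. When they are admissible, the \emph{strong duality} and the \emph{weak duality} of \cite{WY2} are respectively the equalities
\[
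\DD M^\bv=M^\bw\qquad\text{and}\qquad\bq^dM^\bv-M^\bw=\bq^d\,\DD M^\bw-\DD M^\bv.
\]

\begin{thm}\label{thm:dual}
Suppose that $q\ne p$. Let $Y\subset\PP^n_\cO$ be a closed subscheme, and let $Z$ be defined by the $(p-1)$-th power of its ideal. Let $m$ be an integer with $m(n+1)>(p-1)h$ and $mn>n+p-1$, where $\FF_p^h$ is the group of $\tau_Z$. Put
\[
s=m(np+1)-(p-1)(h+n+p-1),\qquad I=\int_{\PP^n(\cO_r)}\bq^{-s\ord_Y}.
\]
Then $M^\bv$ and $M^\bw$ for $m\tau_Z$ are finite, and they are admissible if and only if $I$ is. In that case, the strong duality, the weak duality and the functional equation $\DD I=\bq^nI$ are equivalent.
\end{thm}

The equation $\DD I=\bq^nI$ is the projective form of the one in \cite{DM}.

\begin{proof}
The same $\theta\in k\setminus\FF_p$ serves for every $K_r$, so Theorem \ref{thm:univ} applies over $K_r$ with $\kappa=0$. Put
\[
T=\bq^{-m},\quad X=\bq^{(p-1)h}T^{n+1},\quad W=\bq^{n+p-1}T^n,\quad U=XW^{p-1}=\bq^{-s}.
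\]
All four are negative powers of $\bq$. We have $\sharp Z(\cO_r/t^e)=\bq^{ne}\nu_j(Y)$ with $j=\lceil e/(p-1)\rceil$, where $\nu_j$ is computed over $K_r$. Grouping the terms in Theorem \ref{thm:univ} by $j$, we get
\begin{equation}\label{eq:F}
F:=M^\bv-1=F_0+HG,
\end{equation}
where
\[
F_0=\frac{X-T^{n+1}}{1-X},\qquad
H=(1-T)(1-\bq^{1-p})\,\frac{X}{1-X}\cdot\frac{W(1-W^{p-1})}{1-W},
\]
and, by (\ref{eq:I}),
\[
G=\sum_{j\ge1}\nu_j(Y)U^{j-1}=\frac{I-\nu_0}{U-1},\qquad\nu_0=1+\bq^{-1}+\dots+\bq^{-n}.
\]
Here $F_0$ is admissible, and $H$ and $U-1$ are units. So $M^\bv$ is finite, and it is admissible if and only if $I$ is.

Next we compute $\bt$. Let $v\in k_r^b$ be nonzero. The columns of $A(v)$ modulo $t$ span a space containing $\ker\xi_v$. Hence a vector $\gamma$ with $A(v)^{\mathsf T}\gamma\equiv0$ is a multiple of $\xi_v=(\epsilon,\theta\epsilon)$. Since $\theta\notin\FF_p$, no nonzero element of $\FF_p^h$ is such a multiple. So every nontrivial subgroup of $\Gamma$ has fixed space $k_r^a\oplus0$, and $\bt_{m\tau_Z}(\rho)=m(n+1)$ for all ramified $\rho$. The $\sharp\Gamma$ unramified homomorphisms have $\bv=\bt=0$. Therefore
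\[
M^\bw=1+T^{-n-1}F.
\]

The strong duality now reads $\DD F=T^{-n-1}F$. Since $d=m(a+n+1)$, the weak duality is this equation multiplied by the unit $\bq^{ma}-1$. A direct computation gives
\[
\DD F_0=T^{-n-1}F_0,\qquad\DD H=-T^{-n-1}\bq^{-n}U^{-1}H.
\]
So both dualities are equivalent to $\DD G=-\bq^nUG$, that is, to $\DD(I-\nu_0)=\bq^n(I-\nu_0)$. As $\DD\nu_0=\bq^n\nu_0$, the theorem follows.
\end{proof}

Thus the duality for all representations defined over $k$, even in its weak form and only for elementary abelian groups, would imply the functional equation at infinitely many points for every projective $k$-scheme.

\begin{example}
Let $Y$ be smooth over $\cO$ of pure codimension $c$. Then
\[
G=\frac{\bq^{-n}\,\sharp Y(k_r)}{1-\bq^{-c}U},
\]
and $\DD G=-\bq^nUG$ is Poincar\'e duality for $Y_k$. By (\ref{eq:F}), the point count of every smooth projective variety over $k$ occurs in a mass formula satisfying the strong duality. If instead $Y\subset\PP^1_\cO$ is a rational point of the special fiber, then $G=\bq^{-1}$ and both dualities fail.
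\end{example}

\section{Artin conductors}

\subsection{A group of class two}
Let $Z\subset\PP^n_\cO$ be defined by forms with coefficients in $\FF_p$, and let $A$ be the matrix of Section 4.1 with $\theta=0$. It has coefficients in $\FF_p$. Let $\Gamma$ be the set $\FF_p^b\times\FF_p^a\times\FF_p^h$ with the product
\[
(v,y,z)(v',y',z')=(v+v',\ y+y',\ z+z'+A(v')y).
\]
The last factor is central. For $\rho\in S_{K,\Gamma}$, we denote its components by $\rho_1,\rho_2,\rho_3$; the first two are homomorphisms. The \emph{last jump} $j(\rho)$ is the least $u\ge0$ such that $\rho$ is trivial on the upper ramification groups $G_K^{u'}$ for all $u'>u$.

\begin{defn}
Let $c(\rho)$ be the least integer $e\ge0$ such that
\[
j(\rho_1)\le2pe,\qquad j(\rho_2)\le4pe,\qquad j(\rho)\le5pe.
\]
\end{defn}

This definition makes sense over any local field of residue characteristic $p$, and $c(\rho)$ is determined by the Artin conductors $\ba_\chi(\rho)$ of the irreducible complex representations $\chi$ of $\Gamma$. Indeed, one-dimensional $\chi$ determine $j(\rho_1)$ and $j(\rho_2)$. For $u$ larger than both of these, $\rho(G_K^u)$ is central and acts on each $\chi$ by scalars. Hence, once the first two inequalities hold, the third is equivalent to $\ba_\chi(\rho)\le(5pe+1)\dim\chi$ for all $\chi$.

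We parametrize $S_{K,\Gamma}$ as follows. Let $\mathcal{D}$ be the set of finite sums $c_0+\sum_{i>0,\,p\nmid i}c_it^{-i}$, where $c_i\in k$ and $c_0$ lies in a fixed set of representatives for $k/\{w^p-w\}$. For $(x,y,z)\in\mathcal{D}^b\times\mathcal{D}^a\times\mathcal{D}^h$, choose solutions of
\[
\varphi(\alpha)-\alpha=x,\qquad\varphi(\beta)-\beta=y,\qquad\varphi(\gamma)-\gamma=z+A(\alpha)y,
\]
with $\alpha$ depending only on $x$ and $\beta$ only on $y$. Put
\[
\rho_1(\sigma)=\sigma\alpha-\alpha,\quad\rho_2(\sigma)=\sigma\beta-\beta,\quad\rho_3(\sigma)=\sigma\gamma-\gamma-A(\rho_1(\sigma))\beta.
\]
All three are fixed by $\varphi$, and $\rho_3(\sigma\sigma')=\rho_3(\sigma)+\rho_3(\sigma')+A(\rho_1(\sigma'))\rho_2(\sigma)$. So they define an element $\rho\in S_{K,\Gamma}$. The lifts of $(\rho_1,\rho_2)$ to $\Gamma$ form a torsor under $S_{K,\FF_p^h}$, and changing $z$ adds the corresponding Artin--Schreier character to $\rho_3$. Hence $(x,y,z)\mapsto\rho$ is a bijection. The numbers $j(\rho_1)$ and $j(\rho_2)$ are the pole orders of $x$ and $y$.

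\begin{lem}\label{lem:jump}
Let $e\ge1$, and suppose that $\ord x\ge-2pe$ and $\ord y\ge-4pe$. Put $\partial=t\,d/dt$. Then $j(\rho)\le5pe$ if and only if
\[
\ord\bigl(\partial z-A(\partial x)y\bigr)\ge-5pe.
\]
\end{lem}

\begin{proof}
Let $L=K(\alpha)$, with uniformizer $\varpi$ and ramification index $e_L$. Put $\partial_L=\varpi\,d/d\varpi$ and $\eta=\ord(\partial_Lt/t)$, so that $\ord\partial_Lf=\eta+\ord\partial f$ for $f\in L$. By the formula for the different \cite[Chapter IV]{Ser}, the Herbrand function of $L/K$ is $\psi(u)=e_L(u-\eta)$ for $u\ge j(\rho_1)$. In particular $0\le\eta\le2pe$.

For $u>5pe$, we have $G_K^u=G_L^{\psi(u)}$, and $\rho_1,\rho_2$ vanish on this group. On $G_L$, the map $\rho_3$ is the Artin--Schreier character of $z+A(\alpha)y$. So $j(\rho)\le5pe$ if and only if the character of each component $f$ of this vector has jump at most $e_L(5pe-\eta)$ over $L$. We claim that this holds for $f$ if and only if $\ord\partial f\ge-5pe$.

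Let $R$ be the maximum of $6pe$ and the pole order of the corresponding component of $z$. Since $\ord\alpha\ge-2e$, we have $\ord f\ge-R$. Write $f=f_0+g^p-g$, where $\ord g\ge-R/p$ and the polar part of $f_0$ in $\varpi$ has only exponents prime to $p$. The jump of the character is
\[
e_L\max\{0,\,-\ord\partial_Lf_0\},\qquad\text{where}\quad\partial_Lf_0=\partial_Lf+\partial_Lg.
\]
If $R=6pe$, then $R/p\le3pe\le5pe-\eta$. So the term $\partial_Lg$ does not affect the inequality, and the claim holds.

Suppose that $R>6pe$. Since $\partial\alpha=-\partial x$, we have
\begin{equation}\label{eq:derivative}
\partial(z+A(\alpha)y)=\partial z-A(\partial x)y+A(\alpha)\partial y,
\end{equation}
so $\ord\partial f=-R$. As $R-\eta>R/p$, the jump is $e_L(R-\eta)$, and both conditions of the claim fail. This proves the claim.

Finally, the last term of (\ref{eq:derivative}) has order at least $-2e-4pe\ge-5pe$, and the lemma follows.
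\end{proof}

\subsection{The mass series}

\begin{thm}\label{thm:ram}
Put $E=(p-1)(2b+4a+5h)$. Then
\[
\frac{1}{\sharp\Gamma}\sum_{\rho\in S_{K,\Gamma}}T^{c(\rho)}=(1-T)\bigl(1+q^ET\,\Phi(q^{E-h}T)\bigr),
\]
where
\[
\Phi(S)=\frac{1-q^{-(p-1)b}S+(1-q^{-1})(1-q^{1-p})\sum_{i\ge1}\sharp Z(\cO/t^i)\,(q^{1-(p-1)n}S)^i}{(1-S)(1-q^{h-(p-1)b}S)}.
\]
In particular, this series is rational if and only if $I_Z$ is.
\end{thm}

\begin{proof}
There are $\sharp\Gamma$ homomorphisms with $c(\rho)=0$. For $e\ge1$, we count those with $c(\rho)\le e$. Write
\[
x=x_0+\sum_{i=1}^{p-1}t^{i-2pe}x_i(t^p),\qquad y=y_0+\sum_{i=1}^{p-1}t^{i-4pe}y_i(t^p).
\]
Here $x_0,y_0$ are the constant terms, and for $i\ge1$ the $x_i$ and $y_i$ are vectors of polynomials of degrees less than $2e$ and $4e$ respectively. The terms of $A(\partial x)y$ with exponent divisible by $p$ add up to
\[
t^{p-6pe}\sum_{i=1}^{p-1}i\,\bigl(A(x_i)y_{p-i}\bigr)(t^p).
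\]
These are the only polar terms which $\partial z$ cannot cancel. By Lemma \ref{lem:jump}, a suitable $z$ exists if and only if $\sum_ii\,A(x_i)y_{p-i}\equiv0$ modulo $t^{e-1}$, and then there are $p^hq^{5(p-1)eh}$ choices. Hence
\begin{equation}\label{eq:prob}
\sharp\{\rho\mid c(\rho)\le e\}=\sharp\Gamma\cdot q^{Ee}P_{e-1},
\end{equation}
where $P_m$ is the probability that $\sum_{i=1}^{p-1}A(x_i)y_i\equiv0$ modulo $t^m$, for independent uniform $x_i\in\cO^b$ and $y_i\in\cO^a$.

It remains to show that $\sum_mq^{hm}P_mS^m=\Phi(S)$. Let $\Lambda$ be the lattice generated by the $x_i$ and $t^m\cO^b$. For fixed $x_i$, the sum $\sum A(x_i)y_i$ is uniformly distributed in $A(\Lambda)/t^m\cO^h$. By Lemma \ref{lem:matrix}, $q^{hm}P_m$ is the expected value of $q^{h\lambda(\Lambda)+\mu(\Lambda)}$.

We always have $\lambda+\mu\le m$, and for $l\le m$ the probability of $\lambda\ge l$ is $q^{-(p-1)bl}$. Let $i\ge1$ with $l+i\le m$. The event that $\lambda=l$ and $\mu\ge i$ means that the vectors $t^{-l}x_1,\dots,t^{-l}x_{p-1}$ are integral and span a line in $Z(\cO/t^i)$. Its probability is
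\[
q^{-(p-1)bl}\,\sharp Z(\cO/t^i)\,q^{-(p-1)ni}(1-q^{1-p}).
\]
Putting $w=q^{h-(p-1)b}$, we obtain
\[
q^{hm}P_m=w^m+\sum_{l<m}w^l\Bigl(1-q^{-(p-1)b}+(1-q^{-1})(1-q^{1-p})\sum_{i=1}^{m-l}\sharp Z(\cO/t^i)\,q^{i-(p-1)ni}\Bigr).
\]
Summing against $S^m$ gives $\Phi(S)$.
\end{proof}

We end with a consequence for $p$-adic fields and permutation representations, where the Artin conductor is the exponent of the discriminant.

\begin{cor}\label{cor:padic}
Let $K'$ be a finite extension of $\QQ_p$ with residue field $\FF_q$ and ramification index greater than $10p$. Let $Z$ be any projective scheme over $\FF_p$. There are a $p$-group $\Gamma$ of class at most two, a permutation representation $\sigma$ of $\Gamma$, a finite set $\Sigma\subset\ZZ$, and Laurent polynomials $R_0$ and $R_1\ne0$ such that for all $r\ge1$,
\[
\sharp\{\rho\in S_{K'_r,\Gamma}\mid\ba_\sigma(\rho)\in\Sigma\}=R_0(q^r)+R_1(q^r)\cdot\sharp Z(\FF_{q^r}).
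\]
\end{cor}

\begin{proof}
Take $\Gamma$ and $c$ as above. Deligne \cite{Del} proved that for a local field $F$, the quotient $G_F/G_F^N$ with its ramification filtration is determined by $\cO_F/\mathfrak{m}_F^N$. For $N=10p+1$, this ring is the same for $K'_r$ and $K_r$. So the number of $\rho$ with $c(\rho)\le2$ is the same over the two fields. By (\ref{eq:prob}) and the formula for $P_1$, it has the form of the right side.

Let $\sigma_1,\dots,\sigma_l$ be the transitive permutation representations of $\Gamma$. Galois conjugate representations have equal Artin conductors. So, by Artin's induction theorem, the numbers $\ba_{\sigma_i}(\rho)$ determine all $\ba_\chi(\rho)$, and hence $c(\rho)$, by a rule independent of $r$. They are discriminant exponents of \'etale $K'_r$-algebras of degree at most $\sharp\Gamma$, so they are smaller than an integer $B$ independent of $r$. For $\sigma=\bigoplus_iB^i\sigma_i$, the number $\ba_\sigma(\rho)$ determines all of them. The condition $c(\rho)\le2$ therefore has the form $\ba_\sigma(\rho)\in\Sigma$.
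\end{proof}

\begin{thebibliography}{WY2}

\bibitem[Abr]{Abr} V.~A. Abrashkin, \emph{A ramification filtration of the Galois group of a local field. III}, Izv. Math. 62 (1998).

\bibitem[BB]{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003).

\bibitem[Bha]{Bha} M.~Bhargava, \emph{Mass formulae for extensions of local fields, and conjectures on the density of number field discriminants}, Int. Math. Res. Not. (2007).

\bibitem[Del]{Del} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[DM]{DM} J.~Denef and D.~Meuser, \emph{A functional equation of Igusa's local zeta function}, Amer. J. Math. 113 (1991).

\bibitem[dS]{dS} M.~du Sautoy, \emph{A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups}, Israel J. Math. 126 (2001).

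\bibitem[GS]{GS} F.~Gundlach and B.~Seguin, \emph{Counting two-step nilpotent wildly ramified extensions of function fields}, arXiv:2502.18207.

\bibitem[Gun]{Gun} F.~Gundlach, \emph{Multivariate counting of wild abelian extensions}, arXiv:2607.27364.

\bibitem[Igu]{Igu} J.-I. Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Studies in Advanced Mathematics 14, 2000.

\bibitem[Ked]{Ked} K.~S. Kedlaya, \emph{Mass formulas for local Galois representations}, Int. Math. Res. Not. (2007).

\bibitem[MR]{MR} B.~Mazur and L.~Roberts, \emph{Local Euler characteristics}, Invent. Math. 9 (1970).

\bibitem[Ngu]{Ngu} K.~H. Nguyen, \emph{Uniform estimate of Lang--Weil type for counting points of schemes over finite rings}, arXiv:2610.01748.

\bibitem[PS]{PS} A.~Perry and S.~Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

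\bibitem[Ros]{Ros} T.~Rossmann, \emph{The average size of the kernel of a matrix and orbits of linear groups}, Proc. London Math. Soc. 117 (2018).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[TaY]{TaY} M.~Tanno and T.~Yasuda, \emph{The wild McKay correspondence for cyclic groups of prime power order}, arXiv:2006.12048.

\bibitem[TvY]{TvY} J.~Tavernier and T.~Yasuda, \emph{The McKay correspondence and local heights for wild-by-tame split metacyclic groups}, arXiv:2605.04697.

\bibitem[Vak]{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

\bibitem[WY1]{WY1} M.~M. Wood and T.~Yasuda, \emph{Mass formulas for local Galois representations and quotient singularities I: a comparison of counting functions}, Int. Math. Res. Not. (2015).

\bibitem[WY2]{WY2} M.~M. Wood and T.~Yasuda, \emph{Mass formulas for local Galois representations and quotient singularities II: dualities and resolution of singularities}, Algebra Number Theory 11 (2017); arXiv:1505.07577.

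\bibitem[Yam]{Yam} T.~Yamamoto, \emph{The $v$-function in the wild McKay correspondence is not determined by the ramification filtration}, arXiv:2107.03511.

\bibitem[Y1]{Y1} T.~Yasuda, \emph{The $p$-cyclic McKay correspondence via motivic integration}, Compos. Math. 150 (2014).

\bibitem[Y2]{Y2} T.~Yasuda, \emph{The wild McKay correspondence and $p$-adic measures}, J. Eur. Math. Soc. 19 (2017); arXiv:1412.5260.

\bibitem[Y3]{Y3} T.~Yasuda, \emph{Open problems in the wild McKay correspondence and related fields}, arXiv:2107.07073.

\end{thebibliography}

\end{document}
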